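\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
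\numberwithin{equation}{section}

\title{Cluster structures on all fibers of Bott--Samelson maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A braid variety is the generic fiber of an open Bott--Samelson map. We construct a cluster structure for every irreducible component of every fiber, for simple groups and for symmetrizable Kac--Moody groups. The functions on the smooth locus of a component that are constant along a canonical foliation form the degree zero part of a graded upper cluster algebra. If the component is factorial, they form an upper cluster algebra of full rank. Seeds come from weaves with cups, and the seeds of one component are mutation equivalent. Examples show that neither the grading nor the word ``upper'' can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Casals, Gorsky, Gorsky, Le, Shen and Simental \cite[Theorem 1.1]{CGGLSS} proved that the coordinate ring of a braid variety is a cluster algebra, with one seed for each Demazure weave. A braid variety parametrizes chains of flags whose two ends are in the most generic position that the chain allows. This article extends the construction to an arbitrary position of the two ends. The resulting varieties can be singular or reducible, and we make no assumption on them.

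\subsection{Scientific context}
Let $\G$ be a complex simple algebraic group or a symmetrizable Kac--Moody group, with Borel subgroup $\B$ and Weyl group $W$. For a positive braid word $\beta=\sigma_{i_1}\cdots\sigma_{i_r}$ and $u\in W$, set
\[
X_u(\beta):=\{\B=F_0\xrightarrow{s_{i_1}}F_1\xrightarrow{s_{i_2}}\cdots\xrightarrow{s_{i_r}}F_r=u\B\}\subset(\G/\B)^{r+1},
\]
where the arrows record relative positions. Up to translation, these are all the fibers of the open Bott--Samelson map $\mu_\beta:\C^r\to\G/\B$. The generic nonempty fiber is the braid variety $X(\beta)$, for which $u$ is the Demazure product $\delta(\beta)$.

Cluster structures on $X(\beta)$ were found in \cite{CGGLSS}, building on \cite{SW}, and independently in \cite{GLS,GLSS}. Bao and Ye \cite{BY} obtained upper cluster structures in symmetrizable Kac--Moody type, on the preimages of opposite Schubert cells. Mizuno \cite{Mi} related $X(\beta)$ to the open endpoint stratum of a double Bott--Samelson cell. All of these varieties are smooth and irreducible.

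The other fibers are also natural moduli spaces. The quotient $X_1(\beta)/\B$ classifies closed chains of flags. It is the stack of Stokes data of type $\beta$ on the affine line, and it reduces to a braid variety when $\beta$ contains a half twist. Goncharov and Kontsevich \cite{GK} constructed cluster atlases for Stokes data on punctured surfaces, and the affine line is the surface that they leave out. To our knowledge, no cluster description was known for general $(\beta,u)$.

\subsection{Main results}
In Section \ref{sec:form} we define a bilinear form $P$ on the tangent bundle of $\C^r$, whose skew-symmetric part is Mellit's $2$-form \cite{Me}. For an irreducible component $Z$ of $X_u(\beta)$, with its reduced structure and with smooth locus $Z^{\sm}$, put
\[
\cR(Z):=\{f\in\C[Z^{\sm}]: df\text{ vanishes on the kernel of }P|_{T_zZ}\text{ for general }z\in Z\}.
\]
For a braid variety the kernel is zero and $\cR(Z)=\C[X(\beta)]$. In general, the kernel is generically tangent to a fibration by affine spaces.

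Demazure weaves are replaced by the simplifying weaves of \cite{CGGS}, which may contain cups $\sigma_i^2\to\varnothing$. A weave $\fW$ with $a$ trivalent vertices and $b$ cups defines a stratum $X_\fW\cong(\C^*)^a\times\C^b$ of a fiber. Let $L_\fW$ be the coordinate ring of the torus factor. We call $\fW$ a \emph{weave for $Z$} if the closure of $X_\fW$ is $Z$.

For a seed $\Sigma$ we write $L(\Sigma)$, $\mathcal A(\Sigma)$ and $\up(\Sigma)$ for its Laurent ring, cluster algebra and upper cluster algebra. Exchange relations may involve nonzero scalars, and a subscript $0$ denotes the part of degree zero.

\begin{theorem}\label{thm:main}
Let $\beta$ be any positive braid word, $u\in W$ any element, and $Z$ any irreducible component of $X_u(\beta)$. Let $s$ be the least number of generators of $\Pic(Z^{\sm})$.
\begin{enumerate}
\item There is a weave for $Z$. Each weave $\fW$ for $Z$ gives a $\Z^s$-graded seed $\Sigma_\fW$ with
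\[
L(\Sigma_\fW)_0=L_\fW\qquad\text{and}\qquad \up(\Sigma_\fW)_0=\cR(Z).
\]
\item The seeds of all the weaves for $Z$ can be chosen in a single mutation class.
\item If $\Pic(Z^{\sm})=0$, for instance if $\C[Z]$ is factorial, then $\cR(Z)=\up(\Sigma_\fW)$ is an upper cluster algebra of geometric type and full rank, with all scalars equal to $1$.
\end{enumerate}
\end{theorem}

For simple $\G$ and $u=\delta(\beta)$, this is the cluster structure of \cite{CGGLSS}; see Subsection \ref{ssec:comparison}. The ring $\cR(Z)$ often has a simpler description. Let $\U$ be the unipotent radical of $\B$, let $\U_u=\U\cap u\U u^{-1}$, and write $\ul w$ for a reduced word of $w\in W$.

\begin{corollary}\label{cor:invariants}
Let $\G$ be simple, with half twist $\Delta=\ul{w_0}$, and let $\fW$ be a weave for $Z$.
\begin{enumerate}
\item If the scheme $\mu_\beta^{-1}(u\B)$ is generically reduced along $Z$, then $\C[Z^{\sm}]^{\U_u}=\up(\Sigma_\fW)_0$.
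\item If some power of the braid $\beta\,\ul{u^{-1}}$ is divisible by $\Delta$, then $X_u(\beta)$ is smooth and $\C[Z]$ is a polynomial ring over $\up(\Sigma_\fW)_0$.
\end{enumerate}
\end{corollary}

One might hope that $\cR(Z)$ is always an ordinary cluster algebra having $L_\fW$ as the Laurent ring of a seed, as it is for braid varieties. This fails in two ways.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $\G=\SL_3$ and $n\ge3$. Then $Z=X_1((\sigma_1^2\sigma_2^2)^n)$ is irreducible and singular. For $n\ge4$ it is factorial, and $\C[Z]^{\U}$ is an upper cluster algebra. For $n=3$ there is a weave $\fW$ for $Z$ such that no seed satisfies $L(\Sigma)=L_\fW$ and $\up(\Sigma)=\cR(Z)$.
\item For $\G=\SL_8$ there are an irreducible fiber $Z$ and a weave $\fW$ for $Z$ with $\mathcal A(\Sigma_\fW)_0\neq\cR(Z)$.
\end{enumerate}
\end{theorem}

The main step in the proof of Theorem \ref{thm:main} is that $P$ has constant rank on $Z^{\sm}$, whatever the singularities of the fiber. This forces every divisor in $Z^{\sm}\setminus X_\fW$ to come from a mutation. The exchange matrix is then given by an explicit formula in the orders of vanishing of the weave coordinates. We do not have a combinatorial rule for these orders comparable to the Lusztig cycles of \cite{CGGLSS}.

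Several ideas are borrowed. Reading a seed from the boundary divisors of a torus and a $2$-form is the method of \cite{GLS}. Viewing mutations through blow-ups, and lifting them to a torsor, follows \cite{GHK}. The form $P$ is modeled on the matrix $(p_{ij})$ of \cite[Section 8]{CGGLSS}, and Proposition \ref{prop:connected} adapts the case analysis for double inductive weaves in \cite[Section 6.4]{CGGLSS}. Hamiltonian reductions of cluster varieties appear in a different setting in \cite{BGMS}.

\medskip
\noindent\textbf{Organization of the article.} Section \ref{sec:prelim} proves what we need about cluster algebras. Section \ref{sec:fibers} sets up coordinates on the fibers, and Section \ref{sec:weaves} compares the weaves for a component. Section \ref{sec:form} studies $P$. Theorem \ref{thm:main} is proved in Section \ref{sec:construction}, Corollary \ref{cor:invariants} in Section \ref{sec:properties}, and Theorem \ref{thm:sharp} in Section \ref{sec:examples}.

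\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds}
A \emph{seed} $\Sigma$ consists of finitely many algebraically independent elements $x_l$, a set $J$ of mutable indices, and elements
\[
y_k=c_k\prod_lx_l^{\varepsilon_{kl}}\neq-1\qquad(k\in J,\ c_k\in\C^*),
\]
such that $(\varepsilon_{jk})_{j,k\in J}$ is skew-symmetrizable. Mutation at $k$ replaces $x_k$ and the $y_j$ by
\[
x_k'=\frac{1+y_k}{x_k}\prod_lx_l^{[-\varepsilon_{kl}]_+},\qquad y_k'=y_k^{-1},\qquad y_j'=y_j\bigl(1+y_k^{-\operatorname{sgn}\varepsilon_{jk}}\bigr)^{-\varepsilon_{jk}}\quad(j\ne k).
\]
If all $c_k=1$, these are seeds of geometric type \cite[Proposition 3.9]{FZ}. In general the $c_k$ are values given to additional frozen variables, and cluster variables are taken up to scalars. Frozen variables are inverted. The algebra $\up(\Sigma)$ is the intersection of the rings $L(\Sigma')=\C[(x'_l)^{\pm1}]$ over the mutation class of $\Sigma$.

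\subsection{Valuations}
Let $L\cong\C[t_1^{\pm1},\dots,t_a^{\pm1}]$ have fraction field $K$. Its units are called monomials. Put $M=L^\times/\C^*$ and $N=\operatorname{Hom}(M,\Z)$. A monomial $y$ is \emph{primitive} if its class in $M$ is primitive; then $1+y$ is irreducible. For primitive $y$ and $y'$, the element $1+y$ divides $1+y'$ only if $y'=y^{\pm1}$.

A \emph{pair} $(e,y)$ consists of $e\in N$ and a primitive monomial $y$ with $\langle e,y\rangle=0$. It defines an automorphism and a discrete valuation ring of $K$:
\[
\phi_{e,y}(m)=m\,(1+y)^{-\langle e,m\rangle}\quad(m\in L^\times),\qquad \cO_{e,y}=\phi_{e,y}\bigl(L_{(1+y)}\bigr).
\]
The valuation $\nu_{e,y}$ of $\cO_{e,y}$ takes the value $\langle e,m\rangle$ on $m$ and the value $1$ on $1+y$. If $e$ is primitive, write $L=C[x^{\pm1}]$, where $\langle e,x\rangle=1$ and $C$ is spanned by the monomials killed by $e$. For $n\in\Z$ and $g_l\in C[(1+y)^{-1}]$ we then have
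\begin{equation}\label{eq:valuation}
\nu_{ne,y}\Bigl(\sum_lg_lx^l\Bigr)=\min_l\,(\ord_{1+y}g_l+nl).
\end{equation}
In particular $\cO_{ne,y}=\cO_{ne,y^{-1}}$.

\begin{lemma}\label{lem:preserved}
Let $(e,y)$ and $(e',y')$ be pairs with $y'\ne y^{\pm1}$. Suppose that $\langle e,y'\rangle>0$, or that $\langle e,y'\rangle=\langle e',y\rangle=0$. Then $\phi=\phi_{e',y'}$ preserves $\cO_{e,y}$.
\end{lemma}

\begin{proof}
Put $f=1+y$ and $n=\langle e',y\rangle$. For a monomial $m$, let $\bar m$ be the residue of $mf^{-\langle e,m\rangle}$. This identifies the residue field of $\cO_{e,y}$ with the fraction field of $L/(f)$.

Under either hypothesis, $1+y'$ is a unit of $\cO_{e,y}$. If $\langle e,y'\rangle=0$, then $\phi(f)=f$. Otherwise $\phi(f)=1+y(1+y')^{-n}\equiv f+ny'$ modulo $f^2$. So $\phi(f)/f$ has residue $1$, unless $\langle e,y'\rangle=1$. In that case the residue is $1+n\bar y'$, which is nonzero because $\bar y'$ is not constant. Hence $\phi(mf^{-\langle e,m\rangle})$ is a unit, and its residue is
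\[
\bar m(1+\bar y')^{-\langle e',m\rangle},\qquad \bar m(1+n\bar y')^{-\langle e,m\rangle},\qquad\text{or}\qquad\bar m,
\]
according as $\langle e,y'\rangle$ is $0$, $1$, or larger. Each formula defines an automorphism of the residue field; the inverses of the first two are given by $-e'$ and $-n$. Thus $\nu_{e,y}\circ\phi$ is nonnegative on $\phi_{e,y}(L)$ and has center $(f)$. It therefore equals $\nu_{e,y}$.
\end{proof}

\subsection{Toric data}
The following notion is a seed in which the vectors $e_k$ need not be independent.

\begin{definition}\label{def:datum}
A \emph{toric datum} $\bd$ consists of a Laurent ring $L$, a nondegenerate bilinear form $p:N\times N\to\Z$, and a finite family of pairs $(e_k,y_k)_{k\in J}$ such that
\begin{equation}\label{eq:compatible}
p(e_k,\cdot)=-p(\cdot,e_k)=d_k\langle\cdot,y_k\rangle\qquad\text{for some }d_k>0.
\end{equation}
Its exchange matrix is $\varepsilon_{jk}=\langle e_k,y_j\rangle=p(e_j,e_k)/d_j$.
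\end{definition}

The exchange matrix is skew-symmetrizable. If $y_j=y_k^{\pm1}$, then $e_j$ is a positive multiple of $\pm e_k$, since $p$ is nondegenerate.

To mutate at $k$, put $\phi^\pm=\phi_{e_k,y_k^{\pm1}}$. Both maps send $L$ onto the same ring $L'$. They differ by the transvection $e\mapsto e+\langle e,y_k\rangle e_k$ of $N$, which preserves $p$ by \eqref{eq:compatible}. So they carry $p$ to the same form $p'$. For $j\ne k$, transport $(e_j,y_j)$ by $\phi^+$ if $\varepsilon_{kj}\ge0$ and by $\phi^-$ otherwise. At $k$, transport $(-e_k,y_k^{-1})$ by $\phi^+$. This gives a toric datum $\mu_k\bd$. Let $\up(\bd)\subset K$ be the intersection of the Laurent rings in the mutation class of $\bd$.

The next result takes the place of the theorem on upper bounds in \cite{BFZ}, whose coprimality hypothesis is not available here.

\begin{proposition}\label{prop:bound}
For a primitive monomial $y$, let $e(y)$ be the sum of the $e_j$ with $y_j=y$. Then
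\[
\up(\bd)=L\cap\bigcap_y\cO_{e(y),y}.
\]
\end{proposition}

\begin{proof}
A term with $e(y)=0$ contains $L$ and imposes nothing. Mutating once at each $j$ with $y_j=y$ gives the Laurent ring $\phi_{e(y),y}(L)\subset\cO_{e(y),y}$. So the left side is contained in the right side. For the converse, it suffices to show that the right side does not change under a mutation $\mu_k$.

We have $y_i=y_j$ if and only if $y_i'=y_j'$, for $i,j\ne k$. Indeed, either equality implies $\varepsilon_{ik}=\varepsilon_{jk}$, so both pairs are transported by the same map. The maps $\phi^\pm$ also fix $y_k$. Hence the terms with $y\ne y_k^{\pm1}$ are replaced by their images under $\phi^\pm$, and by Lemma \ref{lem:preserved} they do not change.

Now put $y=y_k$ and $f=1+y$. Write $e_k=ne$, $e(y)=n_+e$ and $e(y^{-1})=-n_-e$, with $e$ primitive, $n_+\ge n>0$ and $n_-\ge0$. By \eqref{eq:valuation},
\[
L\cap\cO_{n_+e,y}\cap\cO_{-n_-e,y}=L[f^{-1}]\cap\cO_{n_+e,y}\cap\cO_{-n_-e,y}.
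\]
Mutation replaces $x$ by $xf^{-n}$ and $(n_+,n_-)$ by $(n_+-n,n_-+n)$. This changes none of the three rings on the right.
\end{proof}

Grade $K[\zeta_1^{\pm1},\dots,\zeta_s^{\pm1}]$ by $\Z^s$, with $K$ in degree zero. A seed $\Sigma$ of homogeneous elements of this ring \emph{lifts} $\bd$ if $L(\Sigma)_0=L$, the elements $y_k$ of $\Sigma$ and $\bd$ agree, and $\langle e_k,m\rangle$ is the exponent of $x_k$ in $m$ for every $m\in L^\times$.

\begin{lemma}\label{lem:lift}
If the cokernel of $(e_k):M\to\Z^J$ is generated by $s$ elements, then $\bd$ has a $\Z^s$-graded lift. If $s=0$, the lift has full rank and can be chosen with all $c_k=1$. For any lift $\Sigma$, the seed $\mu_k\Sigma$ lifts $\mu_k\bd$. In particular $\up(\Sigma)_0=\up(\bd)$.
\end{lemma}

\begin{proof}
Extend $(e_k)$ to a surjection $M\oplus\Z^s\to\Z^J$. The extended functionals are part of a basis of the dual lattice. Take for the $x_l$ monomials of $L[\zeta^{\pm1}]$ representing the dual basis. If $s=0$, the $e_k$ are independent, and so are the classes of the $y_k$ by \eqref{eq:compatible}. Rescaling the $x_l$ then makes all $c_k=1$.

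The map $\phi^\pm$ is the restriction of the degree preserving substitution
\[
x_k\mapsto x_k(1+y_k^{\pm1})^{-1}\in\C^*\cdot(x_k')^{-1}\prod_lx_l^{[\mp\varepsilon_{kl}]_+}.
\]
This substitution maps $L(\Sigma)$ onto $L(\mu_k\Sigma)$ and negates the exponent at $k$. If $j\ne k$ and $\pm\varepsilon_{kj}\ge0$, it preserves the exponent of $x_j$ and sends $y_j$ to $y'_j$.
\end{proof}

\section{Bott--Samelson fibers}\label{sec:fibers}

\subsection{Notation}
In the Kac--Moody case $\G$ is the minimal group, and we refer to \cite{Ku} for the standard facts below. Let $\mathfrak g=\fn_-\oplus\mathfrak h\oplus\fn$ be the Lie algebra, with $\fb=\mathfrak h\oplus\fn$ and Chevalley generators $\mathsf e_i,\mathsf f_i$. Let $\varphi_i:\SL_2\to\G$ be the corresponding homomorphisms. Fix a nondegenerate invariant symmetric form $\kappa$ such that the numbers $\kappa_i=\kappa(\mathsf e_i,\mathsf f_i)$ are positive integers. Then $\kappa$ is integral on coroots, and $\kappa(\alpha_i^\vee,\alpha_i^\vee)=2\kappa_i$. As in \cite{CGGLSS}, put
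\[
B_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad B_\beta(z)=B_{i_1}(z_1)\cdots B_{i_r}(z_r).
\]
A chain of flags with relative positions $s_{i_1},\dots,s_{i_r}$ is a \emph{gallery} of type $\beta$. The galleries starting at $\B$ are parametrized by $z\in\C^r$ through $F_k=g_k\B$, where $g_k=B_{i_1}(z_1)\cdots B_{i_k}(z_k)$. Thus $\mu_\beta(z)=B_\beta(z)\B$.

For a reduced word, $B_{\ul w}$ is an isomorphism onto $(\U\cap w\U_-w^{-1})\dot w$, where $\dot w=B_{\ul w}(0)$. So two flags in position $w$ are joined by a unique gallery of type $\ul w$. Braid moves therefore act on galleries, by polynomial changes of coordinates that preserve $B_\beta(z)$.

\subsection{Changes of coordinates}
Let $\U^i\subset\U$ be the normal complement of the $i$-th simple root subgroup; it is normalized by $\varphi_i(\SL_2)$. For $\mathsf b\in\B$ with torus part $h$ we have
\begin{equation}\label{eq:push}
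\mathsf b\,B_i(z)=B_i(z')\,\mathsf b',\qquad z'=\alpha_i(h)z+c,\qquad \mathsf b'\in s_i(h)\U^i,
\end{equation}
where $c$ depends only on $\mathsf b$. Hence moving an element of $\B$ to the right through a word is an invertible change of coordinates. We also use
\begin{equation}\label{eq:square}
B_i(z)B_i(t)=B_i(z-t^{-1})\,\varphi_i\begin{pmatrix}t&-1\\0&t^{-1}\end{pmatrix}\quad(t\ne0),\qquad
B_i(z)B_i(0)=\varphi_i\begin{pmatrix}-1&-z\\0&-1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:product}
Let $\beta=\beta_1\gamma\beta_2$ and $w\in W$. The locally closed subset of $X_u(\beta)$ on which the two end flags of $\gamma$ are in position $w$ is isomorphic to $X_u(\beta_1\ul w\beta_2)\times X_w(\gamma)$.
\end{lemma}

\begin{proof}
The end flags are $g\B$ and $gn\dot w\B$, where $g=B_{\beta_1}(z)$ and $n\in\U\cap w\U_-w^{-1}$ depend regularly on the gallery. The first projection substitutes the gallery of type $\ul w$ between them, and it determines $g$ and $n$. The second translates the part of type $\gamma$ by $(gn)^{-1}$. Both steps can be reversed regularly, by \eqref{eq:push}.
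\end{proof}

\section{Simplifying weaves}\label{sec:weaves}

\subsection{Weaves and their strata}
A \emph{weave} $\fW:\beta\to u$ is a sequence of words from $\beta$ to a reduced word for $u$. Each step is a braid move, a \emph{trivalent vertex} $\sigma_i\sigma_i\to\sigma_i$, or a \emph{cup} $\sigma_i\sigma_i\to\varnothing$. Demazure weaves are the weaves without cups.

A trivalent vertex can be applied to a gallery if the two end flags of the square $\sigma_i\sigma_i$ differ, and a cup can be applied if they agree. Both forget the middle flag. The \emph{stratum} $X_\fW\subset X_u(\beta)$ consists of the galleries to which all the steps can be applied. At a trivalent vertex $v$, let $t_v$ be the coordinate $t$ in \eqref{eq:square}; the factor in $\B$ is then moved to the right end of the word. The first assertion below is due to \cite{CGGS} in type $A$, and goes back to Deodhar \cite{De}.

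\begin{lemma}\label{lem:stratum}
If $\fW$ has $a$ trivalent vertices and $b$ cups, then $a+2b=r-\ell(u)$ and $X_\fW\cong(\C^*)^a\times\C^b$, with torus coordinates $t_v$. There is a monomial $A$ in the $t_v$ which is regular on the closure $Z$ of $X_\fW$ and vanishes exactly on $Z\setminus X_\fW$.
\end{lemma}

\begin{proof}
Let the first step be $\beta\to\beta'$. By induction, the rest of the weave has a stratum with closure $Z'$ and a monomial $A'$. A braid move changes nothing. For a cup, \eqref{eq:push} and \eqref{eq:square} identify the closed set $\{t=0\}$ with $X_u(\beta')\times\C$, and we take $A=A'$. For a trivalent vertex they identify $\{t\ne0\}$ with $X_u(\beta')\times\C^*$. Then $Z\cap\{t\ne0\}=Z'\times\C^*$, and we take $A=t^nA'$ with $n$ large.
\end{proof}

We put $L_\fW=\C[t_v^{\pm1}]$. It is the span of the units of $\C[X_\fW]$, so it depends only on the stratum.

Braid moves turn every nonreduced word into one containing a square \cite[Theorem 3.3.1]{BB}. By induction on $r$, finitely many strata cover $X_u(\beta)$. Since strata are irreducible, \emph{every component is the closure of a stratum}. All the weaves for a component $Z$ have the same $a$ and $b$, because $a+b=\dim Z$.

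\subsection{Adjacent weaves}
Two weaves for $Z$, with strata $X_1$ and $X_2$, are \emph{adjacent} if $X_1\setminus X_2$ and $X_2\setminus X_1$ are irreducible hypersurfaces in $X_1$ and $X_2$ respectively.

\begin{proposition}\label{prop:connected}
Any two weaves for a component $Z$ are joined by a chain of weaves for $Z$ in which consecutive members are adjacent or have the same stratum.
\end{proposition}

\begin{proof}
Call two weaves \emph{linked} if such a chain exists. We use induction on $r$. Call $\beta$ \emph{small} if $r\le1$, or if braid moves turn it into a word $\sigma_i\ul w\sigma_j$.

Suppose that $\beta$ is small. By the exchange condition, it is braid equivalent to a reduced word or to one of
\[
\sigma_i^2\ul v,\qquad \ul v\sigma_j^2,\qquad \sigma_i^2\ul v\sigma_j^2,\qquad\sigma_i^3\ul v,
\]
where replacing the exponents by $1$ gives a reduced word. Resolving the displayed powers shows that each nonempty fiber is a single stratum, with one exception:
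\[
X_{s_iv}(\sigma_i^3\ul v)\cong\{(z_2,z_3)\in\C^2:z_2z_3\ne1\}.
\]
In all cases $\C[Z]$ is factorial, and $\C[Z]^\times/\C^*$ has rank $a$ or $a-1$. By Lemma \ref{lem:stratum}, the complement of any dense stratum is empty in the first case and is an irreducible hypersurface in the second. So any two weaves for $Z$ have the same stratum or are adjacent.

Now suppose that $\beta$ is not small. Let $\beta=\beta_1\gamma\beta_2$ with $\gamma\ne\beta$ nonreduced, and let $w$ be the position of the ends of $\gamma$ at a general point of $Z$. Lemma \ref{lem:product} identifies an open subset of $Z$ with a product $Z'\times Z''$ of components of $X_u(\beta_1\ul w\beta_2)$ and $X_w(\gamma)$. The weaves for $Z$ that begin by simplifying $\gamma$ to a reduced word are the composites of a weave for $Z''$ and a weave for $Z'$. Their strata are the products of the two strata. Both words are shorter than $\beta$, so by induction all these weaves are linked. Denote their class by $[\gamma]$. If $\gamma$ lies inside another such subword $\gamma'$, then $[\gamma]=[\gamma']$, since the simplification of $\gamma'$ may begin with that of $\gamma$.

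Write $\beta=\sigma_i\gamma_0\sigma_j$. The word $\gamma_0$ is not reduced, so $[\sigma_i\gamma_0]=[\gamma_0]=[\gamma_0\sigma_j]$. Hence all the classes $[\gamma]$ coincide. A braid move cannot involve the whole of the nonreduced word $\beta$. So it takes place inside $\sigma_i\gamma_0$ or $\gamma_0\sigma_j$, and it preserves this common class. Finally, every weave begins with braid moves followed by the simplification of a square. It therefore belongs to the common class.
\end{proof}

\section{A bilinear form on galleries}\label{sec:form}

Put $E_k=\Ad(g_{k-1})\mathsf e_{i_k}$, so that $dg_k\,g_k^{-1}=\sum_{j\le k}E_j\,dz_j$. Define
\[
P=\sum_{j<k}\kappa(E_j,E_k)\,dz_j\otimes dz_k .
\]
In this section $\fW:\beta\to u$ is any weave and $Z$ is the closure of its stratum.

\subsection{The form in weave coordinates}
Let $v$ be a trivalent vertex of color $i$, and let $\sigma_{j_1}\cdots\sigma_{j_m}$ be the part of the word to its right. Put $\rho_v=s_{j_m}\cdots s_{j_1}(\alpha_i^\vee)$ and $\kappa_v=\kappa_i$. Write $v>v'$ if $v$ comes later than $v'$ in the weave.

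\begin{proposition}\label{prop:formula}
On $X_\fW$ we have
\[
P=\sum_v\kappa_v\dlog t_v\otimes\dlog t_v+\sum_{v>v'}\kappa(\rho_v,\rho_{v'})\dlog t_v\otimes\dlog t_{v'}.
\]
\end{proposition}

\begin{proof}
For $\G$-valued functions $h_1,\dots,h_n$, put $\theta_k=\Ad(h_1\cdots h_{k-1})(dh_k\,h_k^{-1})$ and
\[
[h_1|\cdots|h_n]=\sum_{j<k}\kappa(\theta_j\otimes\theta_k)+\tfrac12\sum_k\kappa(\theta_k\otimes\theta_k).
\]
Then $P=[B_{i_1}(z_1)|\cdots|B_{i_r}(z_r)]$. A block of consecutive entries can be replaced by another block with the same product and the same bracket without changing the total. Indeed, this preserves the sum of the $\theta_k$ over the block, and each $\theta_k$ outside it.

We check that each step of the weave is such a replacement. Note that $dB_i\,B_i^{-1}=\mathsf e_i\,dz$, that $B_i^{-1}dB_i=-\mathsf f_i\,dz$, and that
\[
[h_1|h_2]=[h_1]+[h_2]+\kappa(h_1^{-1}dh_1\otimes dh_2\,h_2^{-1}).
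\]
\begin{itemize}
\item For a braid move or a cup, both brackets vanish, because all the $\theta_k$ take values in $\fn$.
\item In \eqref{eq:push}, both brackets equal $\frac12\kappa(\dlog h\otimes\dlog h)$. The cross terms vanish because $\kappa(\fb,\mathsf e_i)=0$ and $d\mathsf b'\,\mathsf b'^{-1}$ has no $\mathsf e_i$-component.
\item For a trivalent vertex, the left side of \eqref{eq:square} gives $-\kappa_i\,dz\otimes dt$. The triangular factor $\mathsf b$ satisfies $d\mathsf b\,\mathsf b^{-1}=\alpha_i^\vee\dlog t+\mathsf e_i\,dt$. So the right side gives $\kappa_i\dlog t\otimes\dlog t-\kappa_i\,d(z-t^{-1})\otimes dt$, which is the same.
\end{itemize}
At the end, the letters of $\ul u$ carry the constant coordinate $0$. They are followed by one $\B$-valued entry for each trivalent vertex and each cup, with later steps further to the left. The torus part of the entry is $\rho_v(t_v)$ for a trivalent vertex and is constant for a cup. On $\fb$ the form $\kappa$ depends only on the torus parts, and the formula follows.
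\end{proof}

The matrix in Proposition \ref{prop:formula} is triangular with nonzero diagonal. It defines a nondegenerate form $p_\fW$ on the lattice $N$ of $L_\fW$. Hence the left and right kernels of $P$ on $X_\fW$ both equal the tangent space to $\C^b$, and
\begin{equation}\label{eq:R}
\cR(Z)=\C[Z^{\sm}]\cap L_\fW .
\end{equation}

\subsection{Constant rank}
Fix a gallery. Put $\fb_k=\Ad(g_k)\fb$, and $\theta(\xi)=\sum_k\xi_kE_k$ for $\xi\in\C^r$. The differential of $\mu_\beta$ is $\theta$ modulo $\fb_r$.

\begin{lemma}\label{lem:backward}
Let $\xi\in\C^r$ and $Y\in\mathfrak g$ satisfy $Y+\theta(\xi)\in\fb_r$ and $P(\xi,\eta)+\kappa(Y,\theta(\eta))=0$ for all $\eta\in\C^r$. Then
\[
Y_k:=Y+\sum_{j\le k}\xi_jE_j\in\fb_k\qquad(0\le k\le r).
\]
In particular $Y\in\fb$, and $Y=0$ implies $\xi=0$.
\end{lemma}

\begin{proof}
The hypotheses say that $Y_r\in\fb_r$ and that $\kappa(Y_{k-1},E_k)=0$ for all $k$. The subalgebra $\mathfrak p_k=\Ad(g_{k-1})(\fb+\C\mathsf f_{i_k})$ contains $\fb_k$ and $E_k$, and $\mathfrak p_k\cap E_k^\perp=\fb_{k-1}$. So $Y_k\in\fb_k$ implies $Y_{k-1}=Y_k-\xi_kE_k\in\fb_{k-1}$. The last assertion holds because $E_k=-\Ad(g_k)\mathsf f_{i_k}\notin\fb_k$.
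\end{proof}

\begin{proposition}\label{prop:rank}
The form $P$ has rank $a$ at every point of $Z^{\sm}$. The $a$-form $\Omega=\bigwedge_v\dlog t_v$ has neither a zero nor a pole along any prime divisor of $Z^{\sm}$.
\end{proposition}

\begin{proof}
Fix $z\in Z^{\sm}$, so that $\fb_r=\Ad(\dot u)\fb$. Put $\mathfrak c=\fn_-\cap\Ad(\dot u)\fn_-$ and $V=\theta^{-1}(\fb_r\oplus\mathfrak c)$. The space $\fn\cap\Ad(\dot u)\fn_-$ is a complement to $\fb_r\oplus\mathfrak c$, of dimension $\ell(u)$. It lies in the image of $\theta$ modulo $\fb_r$, because $\mu_\beta$ is $\U$-equivariant. Hence $\dim V=r-\ell(u)=a+2b$. On $V$ define
\[
\widetilde P(\xi,\eta)=P(\xi,\eta)-\kappa(\theta(\xi)_{\mathfrak c},\theta(\eta)),
\]
where the subscript denotes the component in $\mathfrak c$.

We claim that $\widetilde P$ is nondegenerate. Suppose that $\widetilde P(\xi,\cdot)=0$ on $V$. Then there is $Y'$ in $(\fb_r\oplus\mathfrak c)^\perp=\fn_-\cap\fb_r$ such that $Y=Y'-\theta(\xi)_{\mathfrak c}$ satisfies $P(\xi,\eta)+\kappa(Y,\theta(\eta))=0$ for all $\eta\in\C^r$. We have $Y\in\fn_-$ and $Y+\theta(\xi)\in\fb_r$. Lemma \ref{lem:backward} gives $Y\in\fn_-\cap\fb=0$, and then $\xi=0$.

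The tangent space $T_zZ$ lies in $\theta^{-1}(\fb_r)$, where $\widetilde P=P$, and it has codimension $b$ in $V$. So $P$ has rank at least $(a+2b)-2b=a$ on it. The rank is at most $a$, since it equals $a$ on the dense subset $X_\fW$. Finally, the $a$-th exterior power of $P$ is $\det(p_\fW)\,\Omega\otimes\Omega$, and we have just shown that it is regular and nowhere zero.
\end{proof}

\section{Construction of cluster structures}\label{sec:construction}

\subsection{Boundary divisors}
Let $Z$ still be the closure of any stratum $X_\fW$. Write $L=L_\fW$ and $p=p_\fW$, and let $K$ be the fraction field of $L$. A \emph{boundary divisor} is a prime divisor $D$ of $Z^{\sm}$ disjoint from $X_\fW$. Let $\cO_D$ be its local ring, and let $e_D\in N$ be the restriction of $\ord_D$ to monomials. The monomial of Lemma \ref{lem:stratum} satisfies
\begin{equation}\label{eq:positive}
\langle e_D,A\rangle>0\qquad\text{for every boundary divisor }D.
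\end{equation}

\begin{proposition}\label{prop:divisor}
For each boundary divisor $D$ there is a unique primitive monomial $y_D$ such that $(e_D,y_D)$ satisfies \eqref{eq:compatible} and $y_D|_D=-1$. Moreover $\cO_D\cap K=\cO_{e_D,y_D}$.
\end{proposition}

\begin{proof}
Since $e_D\ne0$, we can choose Laurent generators $x,x_2,\dots,x_a$ of $L$ with $n:=\ord_Dx>0$ and $\ord_Dx_l=0$. Write
\[
P=c\dlog x\otimes\dlog x+\dlog x\otimes\alpha+\alpha'\otimes\dlog x+P',
\]
where $\alpha$, $\alpha'$ and $P'$ involve only the forms $\dlog x_l$, with integer coefficients. Let $\pi$ be a local equation of $D$. Then $\dlog x-n\,d\pi/\pi$ is regular along $D$. Since $P$ is regular, $c=0$ and
\begin{equation}\label{eq:residue}
d\pi\otimes\alpha+\alpha'\otimes d\pi=0\quad\text{at the generic point of }D.
\end{equation}
So $\alpha$ pulls back to zero on $D$. It is not zero itself, because $p$ is nondegenerate. After a change of generators, $\alpha$ is a positive multiple of $\dlog x_2$. Then $x_2$ is constant on $D$, and a scalar multiple $y$ of $x_2$ equals $-1$ on $D$.

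Put $f=1+y$ and $m=\ord_Df\ge1$. The function $h=f^n/x^m$ is a unit along $D$, and
\[
\Omega=\pm\frac{f}{ny}\dlog x\wedge\dlog h\wedge\dlog x_3\wedge\cdots\wedge\dlog x_a .
\]
Modulo $\pi^m$, this is a unit times $\pi^{m-1}d\pi\wedge dh\wedge dx_3\wedge\cdots\wedge dx_a$. By Proposition \ref{prop:rank}, $m=1$ and the restrictions of $h,x_3,\dots,x_a$ to $D$ are algebraically independent. Thus $\ord_D$ is nonnegative on
\[
\phi_{e_D,y}(L)=\C[h^{\pm1},y^{\pm1},x_3^{\pm1},\dots,x_a^{\pm1}]
\]
and has center $(f)$. This proves $\cO_D\cap K=\cO_{e_D,y}$.

It also shows that $\dlog x_2,\dots,\dlog x_a$ are linearly independent at the generic point of $D$. By \eqref{eq:residue}, $\alpha+\alpha'$ vanishes there, so $\alpha'=-\alpha$. This is \eqref{eq:compatible}. For uniqueness, \eqref{eq:compatible} determines the class of $y$, and its value on $D$ determines the scalar.
\end{proof}

Boundary divisors with the same $y_D$ have positively proportional vectors $e_D$.

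\begin{definition}
The toric datum $\bd_\fW$ consists of $L_\fW$, the form $p_\fW$, and one pair $(e_D,y_D)$ for each value taken by $y_D$, namely the pair with the longest $e_D$.
\end{definition}

Explicitly, if $D$ and $D'$ give two of its pairs, then
\[
d_D\,\varepsilon_{DD'}=\sum_v\kappa_v\ord_D(t_v)\ord_{D'}(t_v)+\sum_{v>v'}\kappa(\rho_v,\rho_{v'})\ord_D(t_v)\ord_{D'}(t_{v'}),
\]
where $d_D$ is the greatest common divisor of the coordinates of $p(e_D,\cdot)$.

\begin{theorem}\label{thm:ring}
For the closure $Z$ of any stratum $X_\fW$ we have $\cR(Z)=\up(\bd_\fW)$.
\end{theorem}

\begin{proof}
By \eqref{eq:R}, the ring $\cR(Z)$ consists of the elements of $L$ with no pole along any boundary divisor. By Proposition \ref{prop:divisor}, it equals $L\cap\bigcap_D\cO_{e_D,y_D}$. Formula \eqref{eq:valuation} shows that $L\cap\cO_{ne,y}$ decreases as $n\ge0$ grows, so only the pairs of $\bd_\fW$ matter. Now apply Proposition \ref{prop:bound}.
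\end{proof}

\subsection{Mutation of weaves}

\begin{proposition}\label{prop:mutation}
The toric data of two adjacent weaves are related by one mutation.
\end{proposition}

\begin{proof}
Let $X_1,X_2$ be the strata and $L_1,L_2$ their Laurent rings. Let $D$ and $D'$ be the closures in $Z^{\sm}$ of $X_2\setminus X_1$ and $X_1\setminus X_2$. Let $(ne,y)$ be the pair of $D$ with respect to $L_1$, where $e$ is primitive and $n>0$, and put $f=1+y$.

We first identify $L_2$. Let $g\in\C[X_1]$ be an irreducible equation of $D'$. The unit group of $X_1\cap X_2$ is $L_1^\times\times g^\Z$, and $L_2^\times$ is the kernel of $\ord_D$ on it. So $y$ is a primitive monomial of $L_2$. Then $f$ is irreducible on $X_2$ and vanishes on $D$, so it is a unit on $X_1\cap X_2$. It is also irreducible on $X_1$, so we may take $g=f$. Since $\ord_Df=1$, we get $L_2=\phi_{ne,y}(L_1)$.

The proof of Proposition \ref{prop:divisor} showed that $x$ enters $P$ only through a multiple of $\dlog x\otimes\dlog y-\dlog y\otimes\dlog x$. This expression does not change when $x$ is replaced by $xf^{-n}$. So the form of the second weave is the transport of the form of the first. The pair of $D'$ is therefore the transport of $(-ne,y^{-1})$.

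Every other boundary divisor $E$ is common to $X_1$ and $X_2$. If $y_E\ne y^{\pm1}$, then Lemma \ref{lem:preserved} and the uniqueness in Proposition \ref{prop:divisor} show that its pair for $L_2$ is the transport prescribed by mutation. This transport respects equality of the $y_E$ and the choice of the longest vector.

If $y_E=y^{\pm1}$, then $e_E=n'e$ for an integer $n'$, and the vector of $E$ for $L_2$ is the transport of $(n'-n)e$. Comparing $E$ with $D$ and with $D'$ in \eqref{eq:positive} gives $0<n'<n$. So $D$ contributes a pair to the first datum, $D'$ contributes a pair to the second, and $E$ contributes to neither.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:weaves} that there is a weave $\fW$ for $Z$. Since $\Pic(X_\fW)=0$, the group $\Pic(Z^{\sm})$ is the cokernel of the map $(e_D):M\to\bigoplus_D\Z$, where $D$ runs over all boundary divisors. The cokernel in Lemma \ref{lem:lift} is a quotient of this group. So $\bd_\fW$ has a $\Z^s$-graded lift $\Sigma_\fW$, and Theorem \ref{thm:ring} gives (1) and (3). By Propositions \ref{prop:connected} and \ref{prop:mutation}, the data of all the weaves for $Z$ are mutation equivalent. By Lemma \ref{lem:lift}, mutating one lift produces lifts of all of them. This proves (2).
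\end{proof}

\section{Properties and further results}\label{sec:properties}

From now on $\G$ is a simple algebraic group.

\subsection{Unipotent invariants}

\begin{lemma}\label{lem:submersion}
If no nontrivial unipotent element fixes all the flags of a gallery, then $\mu_\beta$ is a submersion at that gallery.
\end{lemma}

\begin{proof}
Otherwise some nonzero $Y$ in the nilpotent subalgebra $\fb_r^\perp$ is orthogonal to all the $E_k$. By Lemma \ref{lem:backward} with $\xi=0$, the element $\exp Y$ fixes every flag.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:invariants}]
(1) The unipotent group $\U_u$ preserves $X_\fW$, so it fixes the units $t_v$. Hence $\cR(Z)$ consists of invariants. For the converse, we show that at a general point $z$ the kernel of $P$ is tangent to the orbit. By hypothesis $T_zZ=\theta^{-1}(\fb_r)$. If $\xi$ is in the kernel, then $P(\xi,\cdot)=-\kappa(Y,\theta(\cdot))$ on $\C^r$ for some $Y\in\fb_r^\perp$. By Lemma \ref{lem:backward}, $Y$ lies in $\fb\cap\fb_r^\perp=\operatorname{Lie}\U_u$, and $\xi$ moves each flag as $-Y$ does.

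(2) Close up a gallery by the gallery of type $\ul{u^{-1}}$, and run through the result several times. After braid moves the word begins with $\Delta$, and so it yields a flag $nw_0\B$ with $n\in\U$. Composing with the projection $\U=\U_u\cdot(\U\cap u\U_-u^{-1})\to\U_u$ gives a $\U_u$-equivariant morphism $X_u(\beta)\to\U_u$. Thus $\U_u$ acts freely, and $\C[Z]\cong\C[Z]^{\U_u}\otimes\C[\U_u]$. The fiber is a smooth scheme by Lemma \ref{lem:submersion}, so (1) applies.
\end{proof}

\subsection{The generic fiber}\label{ssec:comparison}
By \cite[Sections 3 and 5]{CGGLSS}, the variety $X(\beta)$ is smooth, irreducible and factorial, of dimension $r-\ell(\delta(\beta))$. So the weaves for it are the Demazure weaves, $s=0$, and $\cR(X(\beta))=\C[X(\beta)]$.

The seed attached to $\fW$ in \cite{CGGLSS} has Laurent ring $L_\fW$. Its mutable variables $A_k$ are irreducible, so they are the equations of the boundary divisors. Let $\hat y_k$ be its exchange ratios. In the Laurent ring of the seed mutated at $k$, the element $1+\hat y_k$ is associated to the prime $A_k$. So $\hat y_k$ is primitive and equals $-1$ on $\{A_k=0\}$, which gives $y_k=\hat y_k^{\pm1}$. Both exchange matrices are skew-symmetrizable, so the sign is constant on each connected component of the mutable quiver. The two seeds therefore define the same cluster algebra.

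\section{Examples}\label{sec:examples}

\subsection{Polygons in the projective plane}
We prove Theorem \ref{thm:sharp}(1). Let $\G=\SL_3$.

\begin{lemma}\label{lem:integral}
Suppose that $\gamma$ has at least six maximal blocks of equal letters, each of length at least two. Then the scheme $\mu_\gamma^{-1}(\B)$ is integral, of codimension three.
\end{lemma}

\begin{proof}
Simplifying from left to right partitions the fiber into strata. They are indexed by the walks from $1$ to $1$ in $W$ that record the position of $F_k$ relative to $F_0$. At a letter $\sigma_i$ the walk must ascend from $w$ to $ws_i$ if $ws_i>w$. Otherwise it stays or descends. The codimension of a stratum is the number of descents, which equals the number of ascents.

Consider a walk that avoids $w_0$. The first two blocks each contain an ascent. A later block of color $i$ with no ascent must start at $s_i$, since a block of color $j$ can end at $s_js_i$ only by a descent from $w_0$. The next block then begins with an ascent. So such a walk has at least four ascents.

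A walk through $w_0$ has at least three ascents. If it has exactly three, it ascends at the first letters of the first three blocks and descends at the last letters of the last three. So one stratum has codimension three and the others have larger codimension. The fiber is locally cut out by three equations, so it is irreducible and Cohen--Macaulay. Its general gallery contains two opposite flags. By Lemma \ref{lem:submersion} it is generically reduced, hence reduced.
\end{proof}

Let $Z=X_1((\sigma_1^2\sigma_2^2)^n)$ with $n\ge3$. At the point $z=0$ each $E_k$ is one of $\pm\mathsf e_i,\pm\mathsf f_i$. So the differential of the Bott--Samelson map has rank two there, and $Z$ is singular.

\emph{The case $n\ge4$.} By \eqref{eq:push} and \eqref{eq:square}, the subscheme $\{z_{2j}=0\}$ of $Z$ is $\C\times\mu_\gamma^{-1}(\B)$, where $\gamma$ omits the $j$-th square. So each $z_{2j}$ is prime, by Lemma \ref{lem:integral}. Inverting all of them gives the product of a torus and $X_1((\sigma_1\sigma_2)^n)$. By Lemma \ref{lem:product}, the latter is the product of $\C^3$ and a braid variety, so it is factorial. Nagata's criterion shows that $\C[Z]$ is factorial. Theorem \ref{thm:main}(3) and Corollary \ref{cor:invariants}(1) now apply.

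\emph{The case $n=3$.} Put a trivalent vertex on each square, working from right to left. What remains is $X_1(\Delta^2)\cong\C^3$, a single stratum. We obtain a weave $\fW$ for $Z$ with $t_j=z_{2j}$, and $\rho_1,\dots,\rho_6$ are the six coroots in cyclic order. Up to a constant, the torus part of $B_\beta(z)\in\B$ is $\prod_j\rho_j(t_j)$, and it is regular on $Z$. So the orders of the $t_j$ along a divisor, or along a germ of a curve meeting $X_\fW$, lie in the cone
\[
\Gamma=\Bigl\{(n_j)\in\mathbb R_{\ge0}^6:\sum_jn_j\rho_j=0\Bigr\}.
\]
This cone has dimension four and five extremal rays, with supports $\{1,4\}$, $\{2,5\}$, $\{3,6\}$, $\{1,3,5\}$ and $\{2,4,6\}$.

A point of $Z$ is a possibly degenerate triangle in $\mathbb P^2$, with an extra point on each side and an extra line through each vertex. The $t_j$ detect the coincidence of two vertices or of two sides. The first three supports occur when two vertices coincide and so do the two sides through the third vertex. The other two occur for three distinct concurrent sides and for three distinct collinear vertices. Each of these galleries contains three noncollinear points or three nonconcurrent lines. So it is a smooth point of $Z$, by Lemma \ref{lem:submersion}.

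It follows that a monomial lies in $\cR(Z)$ if and only if it is nonnegative on $\Gamma$. Modulo units, these monomials do not form a free monoid, because $\Gamma$ is not simplicial. For any seed $\Sigma$, however, the monomials of $L(\Sigma)$ that lie in $\up(\Sigma)$ form a free monoid modulo units, generated by the noninvertible variables of $\Sigma$. So no seed has $L(\Sigma)=L_\fW$ and $\up(\Sigma)=\cR(Z)$. \qed

\subsection{The Markov quiver}
We prove Theorem \ref{thm:sharp}(2). Let $\G=\SL_8$ and $\tau_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$, and take
\[
\beta=\tau_1^2\tau_2^2\tau_1^2\tau_3^2\tau_2^2,\qquad \ul u=\tau_1\tau_2\tau_1\tau_3\tau_2,\qquad Z=X_u(\beta).
\]

\emph{The fiber.} In $2\times2$ blocks, $B_{\tau_i}$ has the form $\left(\begin{smallmatrix}S&1\\1&0\end{smallmatrix}\right)$ with $S$ arbitrary. Let $S_k,T_k$ be the two matrices of the $k$-th square in $\beta$. Let $\mathsf Q$ be the block upper triangular subgroup. The double coset of the $k$-th square has dimension at most $4$ in $\G/\mathsf Q$, and at most $3$ if $T_k$ is singular. Since $\dim\mathsf Qu\mathsf Q/\mathsf Q=20$, all the $T_k$ are invertible on $Z$. Apply
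\begin{equation}\label{eq:block}
\begin{pmatrix}S&1\\1&0\end{pmatrix}\begin{pmatrix}T&1\\1&0\end{pmatrix}
=\begin{pmatrix}S+T^{-1}&1\\1&0\end{pmatrix}\begin{pmatrix}T&1\\0&-T^{-1}\end{pmatrix}
\end{equation}
to the squares from right to left, moving the triangular factors to the right end. The condition $B_\beta(z)\in\dot u\mathsf Q$ determines the $S_k$. It remains to require that the four diagonal blocks lie in the upper triangular subgroup $\B_2\subset\GL_2$. Thus
\[
Z\cong\{(T_k)\in\GL_2^5:\ T_4T_2T_1,\ T_2T_3,\ T_4T_5,\ T_1T_3^{-1}T_5^{-1}\in\B_2\}.
\]
Call the first three products $b_1,b_2,b_3$. Put $c=b_1b_2^{-1}$, $g=T_2b_3^{-1}c$ and $h=c^{-1}T_4$. The fourth product equals $b_3^{-1}c\,g^{-1}h^{-1}gh$. With $v=(1,0)^t$ we get
\[
Z\cong\B_2^3\times H,\qquad H=\{(g,h)\in\GL_2^2:\ ghv=\lambda\,hgv\text{ for some }\lambda\in\C^*\}.
\]

\emph{The weave.} Write $[\cdot,\cdot]$ for the determinant of two vectors, and put $m_1=[v,gv]$, $m_2=[v,hv]$ and $m_3=[v,hgv]$. The open set $Z^\circ=\{m_1m_2m_3\ne0\}$ is the locus where no $T_k$ lies in $\B_2$. By \eqref{eq:block}, this says that the ends of each square $\tau_i^2$ are in position $\delta(\tau_i^2)$, which has reduced word $\tau_i\sigma_{2i-1}\sigma_{2i+1}$. The braid variety $X(\tau_i^2)$ is the torus of invertible antidiagonal matrices $T$, so it is a single stratum. Lemma \ref{lem:product} and braid moves give
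\[
Z^\circ\cong(\C^*)^{10}\times X_u(\ul u\,\sigma_1^2\sigma_3^2\sigma_5^3\sigma_7^3)\cong(\C^*)^{10}\times X_1(\sigma^2)^2\times X_1(\sigma^3)^2.
\]
Each factor is a single stratum, so $Z^\circ=X_\fW$ for a weave with $a=12$ and $b=4$.

The Pl\"ucker relations give
\begin{equation}\label{eq:ptolemy}
\begin{aligned}
m_1[v,h^2gv]&=m_3^2-\lambda^{-1}\det(g)\,m_2^2,\\
m_2[v,g^2hv]&=\lambda^2m_3^2-\lambda\det(h)\,m_1^2,\\
m_3[gv,hv]&=\lambda^{-1}\det(g)\,m_2^2-\det(h)\,m_1^2.
\end{aligned}
\end{equation}
The functions $\det g,\det h,\lambda,m_1,m_2,m_3$ and $g_{11}$ identify the locus $m_1m_2m_3\ne0$ in $H$ with $(\C^*)^6\times\C$. Indeed, they determine $gv$, then $hv$ and $hgv$ through their brackets with $v$ and $gv$, and then $g$ and $h$. So $L_\fW$ has Laurent generators $m_1,m_2,m_3$ together with nine units of $\C[Z]$: the functions $\det g$, $\det h$, $\lambda$ and the diagonal entries of the $b_k$.

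\emph{The seed.} The locus $\{m_k=0\}$ in $H$ has two components, both of dimension six. One is $D_0=\B_2^2$. On the other, $D_k$, one of $g,h$ is general and the other sends two given lines to two given lines. Since $H$ is a hypersurface in $\GL_2^2$, it follows that $Z$ is irreducible and that $\fW$ is a weave for $Z$. General points of $D_0,\dots,D_3$ are noncommuting pairs. The commutator map to $\SL_2$ is a submersion at such pairs, so they are smooth points of $H$. There are therefore four boundary divisors.

For $k=1,2,3$, the ratio of the two terms on the right of the $k$-th equation of \eqref{eq:ptolemy} equals $-1$ on $D_k$. It is primitive, as it contains $\lambda^{\pm1}$, so it is $y_k^{\pm1}$. Since $1+y_k$ vanishes to order one on $D_k$, we get $\langle e_k,m_l\rangle=\delta_{kl}$. On $D_0$ we have $\lambda=1$, so $y_0=-\lambda^{\pm1}$ is a unit on $Z$. The mutable quiver thus consists of the isolated vertex $0$ and an oriented triangle of double arrows on $1,2,3$. This is the Markov quiver, and its shape is preserved by mutation.

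\emph{The two algebras.} We use the grading argument of \cite{BFZ}. In any lift $\Sigma_\fW$, give weight $1$ to $x_1,x_2,x_3$ and weight $0$ to the other variables. Every cluster variable at the vertices $1,2,3$ then has weight $1$. So the weight zero part of $\mathcal A(\Sigma_\fW)$ lies in the Laurent ring in $x_0$ and the frozen variables. The part of that ring of degree zero is the Laurent ring in the nine units.

Now consider $\operatorname{tr}g$. It is invariant under simultaneous conjugation of $g$ and $h$ by $\B_2$. This action translates $g_{11}$, multiplies the $m_k$ by a common scalar, and fixes the other coordinates. Hence $\operatorname{tr}g$ lies in $\cR(Z)$ and has weight zero. Restriction to $D_0$ shows that it is not a function of the nine units. Therefore $\operatorname{tr}g\notin\mathcal A(\Sigma_\fW)_0$. \qed

\end{document}
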